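\documentclass[letterpaper,12pt]{scrartcl}
\usepackage[american]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathcal{P}}
\addtokomafont{disposition}{\rmfamily}

\title{\Large A proof of the Beineke--Harary conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\textbf{Abstract.} Suppose that two vertices of a graph can be separated by $k$ vertices and $l\ge1$ edges, and that neither number can be lowered. The Beineke--Harary conjecture, which goes back to 1967, says that they are joined by $k+l$ edge-disjoint paths of which $k+1$ are independent. We prove this conjecture for graphs and digraphs. More generally, we show that the paths can be chosen to form $l$ groups of independent paths, where the group sizes are any prescribed positive integers with sum $k+l$. Alternatively, they can be chosen to include $\lfloor (k+l)/(k+1)\rfloor$ disjoint groups of $k+1$ independent paths. Both results follow from a fan theorem for cuts that consist of vertices and edges.
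\end{abstract}

\section{Introduction}

This article deals with the paths that must exist between two vertices if these are hard to separate by deleting vertices and edges at the same time. Our graphs are finite, have no loops, and may have parallel edges. Their edges may be directed or undirected. Standard terminology is taken from Diestel~\cite{diestel}, and further notation is collected at the end of this section.

A pair $(k,l)$ is a \emph{connectivity pair} for two vertices $s$ and $t$ if they can be separated by deleting $k$ vertices and $l$ edges, but not if either number is decreased. The \emph{Beineke--Harary conjecture} asserts that, for $l\ge1$, there are then $k+l$ edge-disjoint $s$-$t$ paths of which $k+1$ are independent. The cases $l=1$ and $k=0$ are the vertex and the edge version of Menger's Theorem~\cite{menger}. Our main contributions are a proof of the conjecture, two stronger statements in which many groups of paths are independent simultaneously, and a fan theorem from which all of this follows.

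Connectivity pairs were introduced by Beineke and Harary~\cite{bh} in 1967. They stated the existence of $k+l$ edge-disjoint paths, $k$ of them independent, as a theorem, but Mader~\cite{mader} noticed that their proof is incorrect. The form with $k+1$ independent paths is due to Enomoto and Kaneko~\cite{ek}. Writing $k+l=q(k+1)+r$ with $1\le r\le k+1$, they proved it whenever $q+r>k$. Johann, Krumke, and Streicher~\cite{jks} settled the case $l=2$ by advancing one additional path through the graph while rerouting the independent ones. They deduced the conjecture for $k=2$ and for graphs of treewidth at most $3$. To our knowledge, these are the best previous results. They leave open, among others, all pairs with $3\le l\le k$.

A different common generalization of the two versions of Menger's Theorem was found by Egawa, Kaneko, and Matsumoto~\cite{ekm}. They characterize when there are $q$ edge-disjoint groups of $a$ independent paths each. In their theorem all groups have the same size, whereas the conjecture asks for one group of size $k+1$ and $l-1$ groups of size one. We show that a connectivity pair $(k,l)$ provides $l$ groups of \emph{any} positive sizes that add up to $k+l$.

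Our starting point is the way in which G\"oring, Hofmann, and Streicher~\cite{ghs} turn edge-disjoint paths into independent ones in their study of uniformly connected graphs. They take a separator closest to one endvertex, choose new paths on the near side by means of a fan, and continue them on the far side. Their argument is confined to connectivity at most $3$. We also exchange the near parts of paths at a separator. However, we grow this separator step by step from a given family of paths and optimize the whole sequence of separators that occur. The growth process is a variant of the labeling method of Ford and Fulkerson~\cite{ff}. Lexicographic extremal choices of this kind are familiar from the work of Gy\H{o}ri~\cite{gyori} and Haxell~\cite{haxell}, and our cyclic exchange of paths resembles the elimination of envy cycles by Lipton, Markakis, Mossel, and Saberi~\cite{lmms}. The proof of the conjecture is self-contained.

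\textbf{Outline.} Section~\ref{sec:basic} translates connectivity pairs into a cut condition. In Section~\ref{sec:search}, we describe how separators are grown and how this process reacts to a change of the paths. This is used in Section~\ref{sec:fan} to prove the fan theorem. The conjecture and its extensions are derived in Section~\ref{sec:skeins}.

We close this section with our notation. An \emph{arc} is an edge together with a direction in which it may be traversed. So an undirected edge gives rise to two arcs and a directed edge to one. We write $uv$ for an arc with \emph{tail} $u$ and \emph{head} $v$, even if there are several such arcs. Walks and paths follow arcs, and paths do not repeat vertices. Every walk can be \emph{shortened} to a path that has the same ends and uses only arcs of the walk. The \emph{interior} vertices of a path are those other than its ends. Paths are \emph{edge-disjoint} if no edge is used by two of them, in whatever directions. Edge-disjoint $s$-$t$ paths are \emph{independent} if no two of them share an interior vertex, and a set of $a$ independent $s$-$t$ paths is an \emph{$a$-skein}. For disjoint sets $A,B\subseteq V(G)$, the set $E(A,B)$ consists of the edges that may be traversed from $A$ to $B$. A \emph{split} of $G$ is a partition $(A,S,B)$ of $V(G)$ into three possibly empty sets. It is an \emph{$s$-$t$ split} if $s\in A$ and $t\in B$.

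\section{Basic properties}\label{sec:basic}

In this section, $s$ and $t$ are distinct vertices of a graph $G$, and $k\ge0$ and $l\ge1$ are integers. We use the definition of connectivity pairs given in~\cite{jks}.

\begin{definition}\label{def:pair}
A \emph{disconnecting pair} consists of sets $W\subseteq V(G)\setminus\{s,t\}$ and $F\subseteq E(G)$ such that every $s$-$t$ path contains an element of $W\cup F$. We call $(k,l)$ a \emph{connectivity pair} for $s$ and $t$ if there is a disconnecting pair with $|W|=k$ and $|F|=l$, but none with $|W|\le k$, $|F|\le l$, and $|W|+|F|<k+l$.
\end{definition}

\begin{definition}\label{def:connected}
We say that $s$ is \emph{$(k,l)$-connected} to $t$ if every $s$-$t$ split $(A,S,B)$ with $|S|\le k$ satisfies $|S|+|E(A,B)|\ge k+l$.
\end{definition}

It suffices to work with the second notion, as the following lemma shows.

\begin{lemma}\label{lem:pair}
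If $(k,l)$ is a connectivity pair for $s$ and $t$, then $s$ is $(k,l)$-connected to $t$.
\end{lemma}
\begin{proof}
Suppose that $(A,S,B)$ is an $s$-$t$ split with $|S|\le k$ and $|S|+|F|<k+l$, where $F=E(A,B)$. Since $(S,F)$ is a disconnecting pair, we have $|F|>l$. The edges from $s$ to $t$ belong to every disconnecting pair, so there are at most $l$ of them. Hence we can choose $|F|-l$ edges of $F$ that each have an end outside $\{s,t\}$. Replacing each of these edges by such an end gives a disconnecting pair with $l$ edges and at most $|S|+|F|-l<k$ vertices, a contradiction.
\end{proof}

The same condition arises from the global form of mixed connectivity.

\begin{lemma}\label{lem:global}
Let $G$ be an undirected graph on at least $k+2$ vertices that stays connected whenever at most $k$ vertices and at most $l-1$ edges are deleted. Then every vertex of $G$ is $(k,l)$-connected to every other vertex.
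\end{lemma}
\begin{proof}
Otherwise, there is a split $(A,S,B)$ with $A$ and $B$ nonempty, $|S|\le k$, and $|S|+|E(A,B)|<k+l$. Take one for which $|S|$ is largest. Deleting $S$ and $E(A,B)$ disconnects $G$, so $|E(A,B)|\ge l$ and thus $|S|\le k-1$. Therefore $A$ or $B$ has at least two vertices. From this set, we move an end of an edge of $E(A,B)$ to $S$. This does not increase $|S|+|E(A,B)|$, which contradicts our choice.
\end{proof}

The number $k+1$ in the conjecture cannot be raised. To see this, take $k+1$ vertices and join each of them to $s$ and to $t$ by $l$ parallel edges. Then $(k,l)$ is a connectivity pair for $s$ and $t$, and there are only $k+1$ independent $s$-$t$ paths.

\section{Growing separators from a family of paths}\label{sec:search}

For this section and the next, we fix a graph $G$, a vertex $t$, and vertices $x_1,\dots,x_n$ different from $t$, which we call \emph{sources}. The sources need not be distinct. We assume that no source is the head of an arc. The vertices other than $t$ and the sources are called \emph{inner}. Each index $j\in\{1,\dots,n\}$ carries one of the \emph{colors} $1,\dots,m$. Color $i$ is carried by $n_i\ge1$ indices and has an integer \emph{capacity} $c_i\ge1$.

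\begin{definition}\label{def:routing}
A \emph{routing} of a set $J\subseteq\{1,\dots,n\}$ is a family $\PP=(P_j)_{j\in J}$ of edge-disjoint paths with the following properties. The path $P_j$ leads from $x_j$ to $t$ and has the color of $j$. For each color $i$, every inner vertex lies on at most $c_i$ paths of color $i$.
\end{definition}

Let $\PP$ be a routing. An inner vertex is \emph{$i$-full} if it lies on exactly $c_i$ paths of color $i$. An arc is \emph{used} if a path of $\PP$ traverses it in its direction, and then it has the color of this path. An arc is \emph{free} if its edge lies on no path of $\PP$. Observe that the number of paths of color $i$ through an inner vertex $v$ equals the number of used arcs of color $i$ with head $v$. Given a split $(A,S,B)$, we call an arc $uv$ \emph{backward} if it is used, $u\notin A$, and $v\notin B$.

The following operation moves a split towards $t$. It advances along free arcs and stops at the first vertices where a given color has no room.

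\begin{definition}\label{def:explore}
Let $(A,S,B)$ be a split with $t\in B$, let $u\notin A\cup\{t\}$ be a vertex, and let $i$ be a color. A \emph{route} is a path, possibly without edges, that starts in $u$, consists of free arcs, has all vertices other than $u$ in $B$, and has no $i$-full interior vertex. Let $R$ be the set of last vertices of routes, and let $T$ be the set of $i$-full vertices in $R\setminus\{u\}$. We say that \emph{exploring from $u$ in color $i$} is \emph{successful} if $t\in R$. Otherwise, its result is the split
\[
\big(A\cup(R\setminus T),\ (S\setminus\{u\})\cup T,\ B\setminus R\big).
\]
\end{definition}

\begin{definition}\label{def:search}
Let $\PP$ be a routing of $J$ and let $j_0\in\{1,\dots,n\}\setminus J$. A \emph{search} for $\PP$ and $j_0$ starts with $(A_{-1},S_{-1},B_{-1})=(\emptyset,\emptyset,V(G))$ and proceeds in steps $h=0,1,\dots$ as follows.
\begin{itemize}
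\item For $h=0$, let $u_0=x_{j_0}$ and let $i_0$ be the color of $j_0$.
\item For $h\ge1$, choose a backward arc $e_h$ of $(A_{h-1},S_{h-1},B_{h-1})$. Let $u_h$ be its tail and $i_h$ its color.
\end{itemize}
Step $h$ explores from $u_h$ in color $i_h$ with respect to $(A_{h-1},S_{h-1},B_{h-1})$. We denote the sets from Definition~\ref{def:explore} by $R_h$ and $T_h$. If the step is not successful, we denote its result by $(A_h,S_h,B_h)$. The search ends as soon as a step is successful or results in a split without backward arcs.
\end{definition}

No used arc has tail $t$, so $u_h\ne t$ and all steps are well defined. Every unsuccessful step adds the new vertex $u_h$ to the first part of the split. Hence every search ends.

\begin{lemma}\label{lem:search}
If step $h$ of a search is not successful, then the following statements hold.
\begin{enumerate}
\item\label{it:mono} We have $A_{h-1}\subseteq A_h$ and $t\in B_h\subseteq B_{h-1}$.
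\item\label{it:route} All vertices of a route of step $h$, except possibly the last, lie in $A_h\setminus A_{h-1}$.
\item\label{it:closed} No free arc leads from $A_h$ to $B_h$.
\item\label{it:birth} Every vertex of $S_h$ belongs to $T_g$ for exactly one $g\le h$. This vertex is $i_g$-full and, in particular, inner.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim~\ref{it:mono} holds by definition. An initial segment of a route is again a route. So all vertices of a route except possibly the last lie in $R_h\setminus T_h=A_h\setminus A_{h-1}$, which is Claim~\ref{it:route}.

For Claim~\ref{it:closed}, suppose that $vw$ is a free arc with $v\in A_h$ and $w\in B_h$. By induction on $h$, we may assume that $v\notin A_{h-1}$, that is, $v\in R_h\setminus T_h$. Then $v=u_h$ or $v$ is not $i_h$-full. So a route to $v$ can be extended by $vw$, although $w\notin R_h$. This is a contradiction.

Finally, $S_h\subseteq T_0\cup\dots\cup T_h$, and the sets $T_g\subseteq B_{g-1}\setminus B_g$ are pairwise disjoint. This proves Claim~\ref{it:birth}.
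\end{proof}

To compare searches, consider an unsuccessful step $h$. We put
\[
w_h=|A_h|+|V(G)\setminus B_h|
\]
and let $b_h$ be the number of backward arcs of $(A_h,S_h,B_h)$. The \emph{record} of a search with last step $r$ is the sequence
\[
(w_0,-b_0,\dots,w_{r-1},-b_{r-1},\infty)\qquad\text{or}\qquad(w_0,-b_0,\dots,w_r,-b_r),
\]
according to whether step $r$ is successful or not. Records are ordered lexicographically. Since $b_h=0$ occurs only at the end of a search, no record is a proper initial segment of another.

The next lemma says that it pays to release a backward arc, provided that all new arcs lie beyond the split at which this arc was chosen.

\begin{lemma}\label{lem:replay}
Consider a search for a routing $\PP$ of $J$ and an index $j_0$, and let $h\ge1$ be one of its steps. Let $\PP'$ be a routing of $J$ that satisfies the following conditions.
\begin{enumerate}
\item[(a)] Every arc used by $\PP'$ is used by $\PP$ in the same color, or has its tail outside $A_{h-1}$ and its head in $B_{h-1}$.
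\item[(b)] The arc $e_h$ is not used by $\PP'$.
\end{enumerate}
Then there is a search for $\PP'$ and $j_0$ with a larger record.
\end{lemma}
\begin{proof}
Condition (a) has three consequences.
\begin{enumerate}
\item[(i)] If an arc is free for $\PP$ and has its tail in $A_{h-1}$, then it is free for $\PP'$. Indeed, an edge that lies on a path of $\PP'$ but on no path of $\PP$ has no end in $A_{h-1}$.
\item[(ii)] If a vertex of $A_{h-1}$ is not $i$-full for $\PP$, then it is not $i$-full for $\PP'$. Indeed, every arc into this vertex that is used by $\PP'$ is used by $\PP$ in the same color.
\item[(iii)] For $0\le g\le h-1$, every backward arc of $(A_g,S_g,B_g)$ for $\PP'$ is a backward arc of this split for $\PP$ and has the same color. Indeed, its head lies outside $B_g\supseteq B_{h-1}$.
\end{enumerate}

We repeat the given search for $\PP'$ and mark the objects of the new search by primes. Let $0\le g\le h-1$, and assume that all steps before $g$ have produced the same splits with the same backward arcs for both routings. By (iii), step $g$ for $\PP'$ can then explore from $u_g$ in color $i_g$. Step $g$ is not successful for $\PP$, because $g<h$. If it is successful for $\PP'$, then the new record is larger. So assume that it is not.

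By Lemma~\ref{lem:search}, a route of step $g$ for $\PP$ has all vertices except possibly the last in $A_g\subseteq A_{h-1}$. By (i) and (ii), it is also a route for $\PP'$. Thus $R_g\subseteq R'_g$. Using (ii) again, we get $R_g\setminus T_g\subseteq R'_g\setminus T'_g$. Consequently, $A_g\subseteq A'_g$ and $B'_g\subseteq B_g$. It follows that $w'_g\ge w_g$, with equality only if the two splits coincide. If they coincide, then (iii) gives $b'_g\le b_g$, with equality only if the backward arcs coincide as well.

So there are two possibilities. Either $(w'_g,-b'_g)$ is lexicographically larger than $(w_g,-b_g)$, and every completion of the new search has a larger record. Or step $g$ produces the same split with the same backward arcs, and we proceed to $g+1$. The second possibility cannot occur for $g=h-1$. This is because $e_h$ is a backward arc of $(A_{h-1},S_{h-1},B_{h-1})$ for $\PP$ but, by (b), not for $\PP'$.
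\end{proof}

\section{A fan theorem for mixed cuts}\label{sec:fan}

We keep the setting of Section~\ref{sec:search}. For $A\subseteq V(G)$, let $d(A)$ be the number of indices $j$ with $x_j\in A$. The point of the following theorem is that its cut condition is required only for splits with few vertices in the middle part.

\begin{theorem}\label{thm:fan}
Let $k=\sum_{i=1}^m\lfloor (n_i-1)/c_i\rfloor$. Suppose that
\begin{equation}\label{eq:cut}
|S|+|E(A,B)|\ge d(A)
\end{equation}
holds for every split $(A,S,B)$ in which $t\in B$ and $S$ consists of at most $k$ inner vertices. Then there is a routing of $\{1,\dots,n\}$.
\end{theorem}
\begin{proof}
The empty set has a routing. Let $J$ be a largest set that has one, and suppose that there is an index $j_0\notin J$. Among the finitely many routings of $J$ and their searches with the index $j_0$, we choose a routing $\PP$ and a search whose record is largest. Let $r$ be the last step of this search. We distinguish whether this step is successful or not.

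\emph{Case 1: Step $r$ is successful.} Let $Q$ be a route of step $r$ from $u_r$ to $t$. Its arcs are free and none of its interior vertices is $i_r$-full. If $r=0$, then adding $Q$ to $\PP$ gives a routing of $J\cup\{j_0\}$, contrary to the choice of $J$.

So let $r\ge1$, and let $P$ be the path of $\PP$ that uses $e_r$. It has color $i_r$. We follow $P$ up to $u_r$, continue along $Q$, and shorten this walk to a path $P'$. Every edge of $P'$ that is not on $P$ lies on no path of $\PP$, and every vertex of $P'$ that is not on $P$ is an interior vertex of $Q$. Hence replacing $P$ by $P'$ gives a routing $\PP'$ of $J$. The arcs of $Q$ have their tails outside $A_{r-1}$ and their heads in $B_{r-1}$, and $\PP'$ does not use $e_r$. By Lemma~\ref{lem:replay} with $h=r$, there is a search with a larger record, which is a contradiction.

\emph{Case 2: Step $r$ is not successful.} Then $(A,S,B)=(A_r,S_r,B_r)$ has no backward arc. In other words, every used arc whose tail is outside $A$ has its head in $B$. Recall that $S$ contains no source. So a path of $\PP$ that starts outside $A$ lies entirely in $B$. A path that starts in $A$ consists of a segment in $A$, followed by at most one vertex of $S$, followed by a segment in $B$. In particular, it contains exactly one element of $S\cup E(A,B)$.

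By Lemma~\ref{lem:search}, every element of $S\cup E(A,B)$ lies on a path of $\PP$. As $x_{j_0}\in A$ and $j_0\notin J$, at most $d(A)-1$ paths of $\PP$ start in $A$. We conclude that $|S|+|E(A,B)|\le d(A)-1$. So our hypothesis implies
\begin{equation}\label{eq:large}
|S|>k=\sum_{i=1}^m\left\lfloor\frac{n_i-1}{c_i}\right\rfloor.
\end{equation}

For $y\in S$, let $h(y)$ be the unique step with $y\in T_{h(y)}$. For each color $i$, let $S^i$ be the set of those $y\in S$ for which $i_{h(y)}=i$. These sets partition $S$. By~\eqref{eq:large}, there is a color $i$ with $c_i|S^i|\ge n_i$, and we fix such a color. Every vertex of $S^i$ lies on $c_i$ paths of color $i$, and no path of $\PP$ contains two vertices of $S$. It follows that $\PP$ has all $n_i$ paths of color $i$ and that each of them contains exactly one vertex of $S^i$. In particular, $j_0$ does not have color $i$, and therefore $h(y)\ge1$ for all $y\in S^i$.

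For $y\in S^i$, we write $u^y=u_{h(y)}$ and choose a route $Q^y$ of step $h(y)$ from $u^y$ to $y$. Let $P^y$ be the path of $\PP$ that uses $e_{h(y)}$. This path has color $i$, so it contains a unique vertex $\pi(y)\in S^i$. Since $\pi$ maps the nonempty finite set $S^i$ into itself, there is a nonempty set $Y\subseteq S^i$ that is permuted by $\pi$. Let $\sigma$ be the inverse of this permutation of $Y$. Then each $y\in Y$ lies on $P^{\sigma(y)}$.

For $y\in Y$, the vertices $\pi(y)$ are pairwise distinct. Hence so are the paths $P^y$, and hence so are the steps $h(y)$. By Lemma~\ref{lem:search}, all vertices of $Q^y$ other than $y$ lie in $A_{h(y)}\setminus A_{h(y)-1}\subseteq A$, whereas $y\in S$. Thus the routes $Q^y$ with $y\in Y$ are pairwise vertex-disjoint.

As $u^y\in A$, the vertex $u^y$ comes strictly before $\pi(y)$ on $P^y$. We divide $P^y$ into three parts: the \emph{initial part} up to $u^y$, the \emph{middle part} from $u^y$ to $\pi(y)$, and the \emph{final part} from $\pi(y)$ to $t$. The first arc of the middle part is $e_{h(y)}$. For every $y\in Y$, we now replace $P^y$ by the walk $W^y$ that consists of the initial part of $P^y$, the route $Q^y$, and the final part of $P^{\sigma(y)}$. Figure~\ref{fig:exchange} shows this exchange for $|Y|=2$.

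\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
  vertex/.style={circle,fill=black,inner sep=0.6mm}]
\node[vertex] (a) at (0,1.5) {};
\node[vertex] (b) at (0,0) {};
\node[vertex,label=above:$u^y$] (uy) at (2.2,1.5) {};
\node[vertex,label=below:$u^z$] (uz) at (2.2,0) {};
\node[vertex,label=above:{$z=\pi(y)$}] (z) at (5.4,1.5) {};
\node[vertex,label=below:{$y=\pi(z)$}] (y) at (5.4,0) {};
\node[vertex,label=right:$t$] (t) at (8.4,0.75) {};
\draw[thick,->] (a) -- node[above] {$P^y$} (uy);
\draw[thick,->] (b) -- node[below] {$P^z$} (uz);
\draw[thick,->] (z) -- (t);
\draw[thick,->] (y) -- (t);
\draw[thick,dotted,->] (uy) -- (z);
\draw[thick,dotted,->] (uz) -- (y);
\draw[thick,dashed,->] (uy) -- (y);
\draw[thick,dashed,->] (uz) -- (z);
\node at (2.35,1.05) {$Q^y$};
\node at (2.35,0.45) {$Q^z$};
\node at (2.2,-1.1) {$A$};
\node at (5.4,-1.1) {$S$};
\node at (7.6,-1.1) {$B$};
\end{tikzpicture}
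\caption{The exchange in the proof of Theorem~\ref{thm:fan}. The dotted middle parts are given up in favor of the dashed routes.}
\label{fig:exchange}
\end{figure}

The walk $W^y$ has the same ends as $P^y$ and inherits its index and its color $i$. Each initial and each final part is taken exactly once, no middle part is taken, and the routes are disjoint and consist of free arcs. So the walks $W^y$ and the unchanged paths are pairwise edge-disjoint.

To check the capacities, we count the arcs of color $i$ with a given inner vertex $v$ as their head. This number can grow only if $v$ lies on a route $Q^y$ with $y\in Y$ and $v\ne u^y$. Then $v$ gains exactly one arc, since the routes are disjoint. If $v$ is an interior vertex of $Q^y$, it was not $i$-full before. If $v=y$, it also loses the last arc of the middle part of $P^{\sigma(y)}$. In both cases, the new number is at most $c_i$. The other colors are not affected. Shortening the walks $W^y$ to paths therefore gives a routing $\PP'$ of $J$.

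Finally, let $h=\min\{h(y):y\in Y\}\ge1$. For $y\in Y$, the arcs of $Q^y$ have their tails outside $A_{h(y)-1}\supseteq A_{h-1}$ and their heads in $B_{h(y)-1}\subseteq B_{h-1}$. All other arcs used by $\PP'$ are used by $\PP$ in the same color. Moreover, $e_h$ belongs to a middle part and is not used by $\PP'$. So Lemma~\ref{lem:replay} again provides a search with a larger record. This contradiction shows that $J=\{1,\dots,n\}$.
\end{proof}

If all capacities are $1$, then $k=n-m$. This value cannot be replaced by $k-1$ for any numbers $n_1,\dots,n_m$ with $k\ge1$. Indeed, take distinct sources $x_1,\dots,x_n$, numbered so that each color forms an interval, and inner vertices $y_1,\dots,y_{n-1}$ with directed edges $x_jy_j$ and $x_{j+1}y_j$. If $j$ and $j+1$ have the same color, we call $y_j$ \emph{wide} and add two directed edges from $y_j$ to $t$. Otherwise, we add one such edge. In a routing of all indices, some $y_j$ would lie on the paths of both $j$ and $j+1$. This violates the capacity if $y_j$ is wide, and edge-disjointness if it is not.

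On the other hand, there are $k$ wide vertices, so a set $S$ of at most $k-1$ inner vertices misses a wide vertex $y_p$. Lead $x_j$ to $t$ through $y_j$ for $j\le p$ and through $y_{j-1}$ for $j>p$. This gives $n$ edge-disjoint paths, no two of which share a vertex of $S$. For a split $(A,S,B)$ with $t\in B$, each of these paths that starts in $A$ contains an element of $S\cup E(A,B)$. Hence~\eqref{eq:cut} holds whenever $|S|\le k-1$.

\section{Skeins of prescribed sizes}\label{sec:skeins}

We return to two distinct vertices $s$ and $t$ of a graph or digraph $G$ and to integers $k\ge0$ and $l\ge1$. All skeins in this section consist of $s$-$t$ paths. For a single source, Theorem~\ref{thm:fan} takes the following form.

\begin{lemma}\label{lem:single}
Let $s$ be $(k,l)$-connected to $t$. Let $n_1,\dots,n_m$ and $c_1,\dots,c_m$ be positive integers with
\[
\sum_{i=1}^m n_i=k+l\qquad\text{and}\qquad\sum_{i=1}^m\left\lfloor\frac{n_i-1}{c_i}\right\rfloor\le k.
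\]
Then there are $k+l$ edge-disjoint $s$-$t$ paths that can be colored such that, for each $i$, exactly $n_i$ paths have color $i$ and every vertex other than $s$ and $t$ lies on at most $c_i$ of them.
\end{lemma}
\begin{proof}
We delete all directed edges with head $s$ and direct all undirected edges at $s$ away from $s$. This changes neither the $s$-$t$ paths nor the sets $E(A,B)$ of the $s$-$t$ splits. Put $n=k+l$ and $x_1=\dots=x_n=s$, and give color $i$ to $n_i$ of the indices. Consider a split $(A,S,B)$ in which $t\in B$ and $S$ consists of at most $k$ inner vertices. If $s\in B$, then $d(A)=0$. If $s\in A$, then $d(A)=k+l$ and Definition~\ref{def:connected} applies. So~\eqref{eq:cut} holds in both cases, and Theorem~\ref{thm:fan} provides the paths.
\end{proof}

\begin{theorem}\label{thm:sizes}
Let $s$ be $(k,l)$-connected to $t$, and let $a_1,\dots,a_l$ be positive integers with sum $k+l$. Then $G$ contains $l$ pairwise edge-disjoint skeins of sizes $a_1,\dots,a_l$.
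\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:single} with $m=l$, $n_i=a_i$, and $c_i=1$. This is possible because $\sum_{i=1}^l(a_i-1)=k$.
\end{proof}

The Beineke--Harary conjecture is the most unbalanced case of this theorem.

\begin{corollary}\label{cor:bh}
If $(k,l)$ with $l\ge1$ is a connectivity pair for $s$ and $t$, then there are $k+l$ edge-disjoint $s$-$t$ paths of which $k+1$ are independent.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:pair}, we may apply Theorem~\ref{thm:sizes} with $a_1=k+1$ and $a_2=\dots=a_l=1$.
\end{proof}

Using Lemma~\ref{lem:global} in place of Lemma~\ref{lem:pair}, we obtain a global version.

\begin{corollary}\label{cor:global}
Let $G$ be an undirected graph on at least $k+2$ vertices that stays connected whenever at most $k$ vertices and at most $l-1$ edges are deleted. Then any two vertices of $G$ are joined by $k+l$ edge-disjoint paths of which $k+1$ are independent.
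\end{corollary}

This is one direction of an equivalence claimed by Sadeghi and Fan~\cite{sf}. Johann, Krumke, and Streicher~\cite{jks} showed that the argument given there is invalid and that the other direction is false.

Larger capacities allow us to repeat a skein size without increasing $k$. For this we use the following result of Egawa, Kaneko, and Matsumoto~\cite{ekm}.

\begin{theorem}\label{thm:ekm}
Let $s$ and $t$ be distinct vertices of an undirected graph or a digraph $H$, and let $a$ and $q$ be positive integers. Then $H$ contains $q$ pairwise edge-disjoint $a$-skeins if and only if, for every set $X\subseteq V(H)\setminus\{s,t\}$ with $|X|\le a-1$, there are $q(a-|X|)$ edge-disjoint $s$-$t$ paths in $H-X$.
\end{theorem}

\begin{theorem}\label{thm:repeat}
Let $s$ be $(k,l)$-connected to $t$. Let $a_1,\dots,a_m$ and $q_1,\dots,q_m$ be positive integers with
\[
\sum_{i=1}^m q_ia_i=k+l\qquad\text{and}\qquad\sum_{i=1}^m(a_i-1)\le k.
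\]
Then $G$ contains a family of pairwise edge-disjoint skeins that consists of $q_i$ skeins of size $a_i$ for each $i$.
\end{theorem}
\begin{proof}
Since $\lfloor(q_ia_i-1)/q_i\rfloor=a_i-1$, Lemma~\ref{lem:single} applies with $n_i=q_ia_i$ and $c_i=q_i$. Let $H_i$ be the subgraph of $G$ formed by the paths of color $i$. These subgraphs are pairwise edge-disjoint. A set $X\subseteq V(H_i)\setminus\{s,t\}$ meets at most $q_i|X|$ paths of color $i$, so at least $q_i(a_i-|X|)$ of them lie in $H_i-X$. By Theorem~\ref{thm:ekm}, the graph $H_i$ contains $q_i$ pairwise edge-disjoint $a_i$-skeins.
\end{proof}

In particular, the single large skein of Corollary~\ref{cor:bh} can be replaced by as many as fit into $k+l$ paths.

\begin{corollary}\label{cor:many}
If $(k,l)$ with $l\ge1$ is a connectivity pair for $s$ and $t$, then there is a set of $k+l$ edge-disjoint $s$-$t$ paths that includes $\lfloor(k+l)/(k+1)\rfloor$ pairwise disjoint $(k+1)$-skeins.
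\end{corollary}
\begin{proof}
Write $k+l=q(k+1)+p$ with $0\le p\le k$, and note that $q\ge1$. By Lemma~\ref{lem:pair}, we may apply Theorem~\ref{thm:repeat} with $a_1=k+1$, $q_1=q$, and $a_i=q_i=1$ for $2\le i\le p+1$.
\end{proof}

\section{Conclusions and related problems}

We proved the Beineke--Harary conjecture and showed that its hypothesis gives considerably more than one large skein. The total number $k+l$ of paths can be distributed arbitrarily over $l$ skeins, and there is also a solution with the largest conceivable number of $(k+1)$-skeins. In Corollary~\ref{cor:many}, however, we do not control the paths that are left over. It is natural to ask whether they can be made independent, too. More generally, does a connectivity pair $(k,l)$ provide edge-disjoint skeins for every partition of $k+l$ into parts of size at most $k+1$? The example at the end of Section~\ref{sec:fan} shows that the analogous statement with prescribed sources is false.

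Our proof also describes a finite procedure that ends either with the desired paths or with a split that violates the cut condition. We have no polynomial bound on its number of rounds. Deciding whether two vertices can be separated by $k$ vertices and $l$ edges is NP-complete~\cite{jks}, and Bonnet and Cabello~\cite{bc} study the complexity of such problems further. This does not exclude a polynomial algorithm that is free to return either of the two outcomes, and it would be interesting to find one.

\end{document}
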